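\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\bd}{\bar\delta}
\newcommand{\w}{\wedge}
\newcommand{\iy}{\infty}
\newcommand{\To}{\Rightarrow}
\newcommand{\IA}{\mathit{IA}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Server populations and the steady-state limit laws\\ of multi-server queues in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limit laws of the steady-state waiting time in the first-come-first-served $GI/GI/N$ queue when $\sqrt N(1-\rho)\to0$ and the interarrival law is fixed up to scale, with finite positive variance. The service time distribution is unrestricted. It may have infinite variance, may vary arbitrarily along the sequence, and may include vacations taken at service completions. We give a necessary and sufficient condition for tightness, and show that every limit is the steady state of a reflected process driven by a Brownian motion and by a population of absent servers. This population acts through jumps if $N(1-\rho)\to0$, is Poissonian in the {\it nondegenerate slowdown} regime, and is Gaussian in the {\it near Halfin-Whitt} regime. For a fixed regularly varying service law with infinite variance, the three limits are a Mittag-Leffler law, the supremum of a Telecom process with drift, and the supremum of a fractional Brownian motion with drift. With Poisson arrivals and many servers, the waiting time is asymptotically equal to an explicit functional of the infinite-server queue with the same input.
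\end{abstract}

\section{Introduction}\label{sec1}

The $N$-server queue with general service times has no tractable steady state, and much of what is known about its delay comes from heavy traffic limits. For fixed $N$ and finite variances, the rescaled waiting time is asymptotically exponential \cite{Kin,Kol}. For $N=1$ and heavier tails, the limits are suprema of L\'evy processes \cite{BC,SW}. When $N$ grows as the traffic intensity $\rho$ tends to one, the answer depends on the spare capacity $\del=N(1-\rho)$. Most work concerns the Halfin-Whitt (HW) regime \cite{HW}, in which $\del$ has order $\sqrt N$; see \cite{AR,GG,Reed}.

This paper is about all the heavier loads, $\del=o(\sqrt N)$. In the scale of regimes of Atar \cite{Atar}, $N$ has order $n^\alpha$ and $\del$ has order $n^{\alpha-1/2}$, so our range is $0\le\alpha<1$. It contains the conventional and near-conventional regimes ($\del\to0$), the nondegenerate slowdown (NDS) regime ($\del$ of order one), and the near-HW regime ($\del\to\iy$).

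Our starting point is the work of Atar, Karmakar and Lipshutz \cite{AKL}. They asked in which regimes a population of vacationing servers remains visible in the limit of the queue, and what it does to steady-state performance. For exponential service times, they found that the population is integer valued in the NDS regime, is continuous in the near-HW regime, and vanishes when $\alpha<1/2$. Their limit theorems hold on finite time intervals, and their treatment of the steady state is heuristic.

We show that dynamics of this kind are intrinsic to the $GI/GI/N$ queue and account for all of its steady-state limits in this range. A server that is held by an exceptionally long job is on vacation as far as the other customers are concerned. We let the service law depend on the index of the system in an arbitrary way, and encode it in one finite measure, analogous to the canonical measure in the L\'evy-Khintchine formula. Theorem \ref{th1} states that the rescaled waiting times are tight if and only if these measures are relatively compact. It also states that the possible limits are exactly the laws of $\sup_{t\ge0}(\xi(t)-t)$, where $\xi$ is the sum of a Brownian motion and an independent process of the following form:
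\begin{itemize}
\item[(i)] if $\del\to0$, a centered L\'evy process with positive jumps;
\item[(ii)] in the NDS regime, the centered integral of an $M/G/\iy$ population;
\item[(iii)] in the near-HW regime, the Gaussian analogue of the process in (ii).
\end{itemize}

A principal application is to a fixed service law with a regularly varying tail of index $\beta\in(1,2)$. Goldberg and Li \cite{GL} proved that the queue length then has order $1/(1-\rho)$ in the HW regime. They contrasted this with the different scaling for one server, and observed that the right scaling appears to depend on how heavy traffic is approached. Corollary \ref{cor1} gives the scaling and the limit law in the whole range between these two cases. For Pareto tails it shows, for example, that waiting and service times are comparable when $\del$ has order $N^{(2-\beta)/(3-\beta)}$, rather than order one.

The proof compares the queue with a system in which no server ever idles. Such systems are classical \cite{IW}. Gamarnik and Goldberg \cite{GG} used one to bound the steady-state queue length, and Lemma \ref{lem:upper}(a) is a waiting time version of their bound; see also \cite{GL,Hong}. We add three ingredients. The first is a maximal inequality for superposed renewal processes that is uniform over all service laws. The second is a coupling of the never-idling system with an infinite-server queue. The third is a stability estimate, based on conservation of work, which shows that the upper bound is asymptotically exact.

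In the regularly varying case, the three driving processes are known as limits of traffic models, by work of Mikosch, Resnick, Rootz\'en and Stegeman \cite{MRRS}, Gaigalas and Kaj \cite{GK}, and Kaj and Taqqu \cite{KT}. The fractional Brownian storage model is due to Norros \cite{Nor}. The idea that long jobs cause delay by taking away spare servers appears in Whitt \cite{Whi}, and vacations produce jumps in the single-server limits of Kella and Whitt \cite{KeW}. To our knowledge, neither the classification nor the heavy-tailed limits for a growing number of servers have been obtained before. Our model allows vacations that follow service completions. It does not cover the vacations of \cite{AKL}, which are triggered by idleness, and we do not treat the HW regime itself.

The model and the main theorem appear in \S\ref{sec2}, and the proof in \S\ref{sec3}. A pathwise refinement for Poisson arrivals is the subject of \S\ref{sec4}. Heavy tails and vacations are discussed in \S\ref{sec5}. The appendix collects some maximal inequalities.

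\subsection*{Notation}

We write $\w$ and $\vee$ for minimum and maximum, $|I|$ for the length of an interval, and $\To$ for convergence in law. The abbreviations IID, SBM and FDD stand for independent and identically distributed, standard Brownian motion, and finite-dimensional distributions. A sequence of finite measures on $\R_+$ is {\it relatively compact} if it is tight and the total masses are bounded. Set $e(z)=\exp(iz)-1-iz$. For a real function $f$, let $\|f\|_L=\sup_{0\le t\le L}|f(t)|$ and
\[
\omega_L(f,h)=\sup\{f(s)-f(t):-L\le s\le t\le L,\ t-s\le h\}.
\]
Processes $f^n$ have {\it no fast descents} if $\lim_{h\to0}\limsup_nP(\omega_L(f^n,h)>\eps)=0$ for all $L,\eps>0$. This property holds for $C$-tight sequences. It is preserved under addition, and under non-decreasing time changes that converge to the identity locally uniformly in probability.

\section{The multi-server model}\label{sec2}

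\subsection{Scaling regimes}

The $n$th system has $N=N^n\ge1$ servers, arrival rate $\la=\la^n$, and service law $G=G^n$ on $(0,\iy)$ with finite mean $m=m^n$. The superscript $n$ is usually omitted. Let
\[
a=\la m,\qquad \rho=a/N,\qquad \del=N-a,\qquad \bd=\del\vee1.
\]
Throughout the paper we assume that
\begin{equation}\label{HT}
\del>0\qquad\text{and}\qquad\sqrt N(1-\rho)=\del/\sqrt N\to0.
\end{equation}
No relation among the laws $G^n$ is assumed.

\subsection{Customer dynamics}

Let $\IA(k)$, $k\in\Z$, be strictly positive IID variables with mean $1$ and variance $C_{\IA}^2\in(0,\iy)$, whose law does not depend on $n$. Customer $k\in\Z$ arrives at time $T_k$, where $T_0=0$ and $T_k-T_{k-1}=\IA(k)/\la$. It holds a server for a time $S_k$. The $S_k$ are IID with law $G$ and are independent of the arrivals. Customers enter service in order of arrival, so their starting times satisfy
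\begin{equation}\label{rec}
B_k=T_k\vee\big(\text{the $N$th largest of }B_j+S_j,\ j<k\big).
\end{equation}
If the system is empty just before the arrival of customer $-l$, then as $l\to\iy$ the waiting times $W_k=B_k-T_k$ increase to a finite stationary sequence; see \cite{KW} and \cite[Ch.\ 2]{BB}. We work with this sequence and write $W=W_0$.

Let $S$ have law $G$, and let $S^*$ have the size-biased law $m^{-1}sG(ds)$.

\subsection{Server dynamics}\label{sec23}

The variable $S_k$ is the whole time for which a server is unavailable after admitting customer $k$. It may therefore consist of a service followed, with some probability, by a vacation. In the limit, the servers that are unavailable for long periods are described as follows.

Let $d\in[0,\iy]$ and $\sigma\ge0$, and let $\nu$ be a measure on $(0,\iy)$ with $\int(y\w y^2)\nu(dy)<\iy$. Set $\xi=\sigma w+\xi_0$, where $w$ is an SBM and $\xi_0$ is the following independent process.
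\begin{itemize}
\item[(i)] (Conventional and near-conventional regimes) If $d=0$, then $\xi_0$ is the mean zero L\'evy process with L\'evy measure $\nu$ and no Gaussian part.
\item[(ii)] (NDS regime) If $0<d<\iy$, let $\mathcal N$ be a Poisson measure on $\R\times(0,\iy)$ with intensity $(d\vee1)^2du\,\nu(dy)$. A point $(u,y)$ represents the absence of one server during $[u,u+(d\w1)y)$, and
\[
\xi_0(t)=\frac1d\int\big|[u,u+(d\w1)y)\cap[0,t]\big|\,(\mathcal N-E\mathcal N)(du,dy).
\]
If $\int y\,\nu(dy)<\iy$, the number $V(t)$ of absent servers is a stationary $M/G/\iy$ process, and $\xi_0(t)=d^{-1}\int_0^t(V(s)-EV(s))ds$.
\item[(iii)] (Near-HW regime) If $d=\iy$, then $\xi_0$ is the centered Gaussian process with stationary increments and
\[
E\xi_0(t)^2=\iint\big|[u,u+y)\cap[0,t]\big|^2du\,\nu(dy).
\]
\end{itemize}
We take $\xi$ to be right-continuous. In (ii) and (iii) there is a continuous version, since $E\xi_0(t)^4=O(t^2)$ as $t\to0$. Define
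\[
M(d,\sigma,\nu)=\sup_{t\ge0}(\xi(t)-t).
\]
By time reversal, this is the steady state of $\xi(t)-t$ reflected at zero.

\subsection{Statement of main result}

Let $x=x^n>0$ be arbitrary normalizing constants. Define a finite measure on $\R_+$ and a number by
\begin{equation}\label{Gam}
\Gamma^n(dy)=\frac{a}{\del\bd}\,(y\w1)\,P\Big(\frac{\bd S^*}{x}\in dy\Big),\qquad \gamma^n=\frac{am}{\del x}.
\end{equation}

\begin{theorem}\label{th1}
Assume \eqref{HT}.
\begin{itemize}
\item[(a)] The sequence $NW/x$ is tight if and only if $\{\Gamma^n\}$ is relatively compact. In that case $\{\gamma^n\}$ is bounded.
\item[(b)] Suppose that $\del\to d\in[0,\iy]$, $\gamma^n\to\gamma$, and $\Gamma^n$ converges weakly to a finite measure $\Gamma$ on $\R_+$. Then $M(d,\sigma,\nu)$ is a.s.\ finite and
\[
\frac{NW}{x}\To M(d,\sigma,\nu),
\]
where
\begin{equation}\label{char}
\sigma^2=\Gamma(\{0\})+(C_{\IA}^2-1)\gamma,\qquad \nu(dy)=\frac{\Gamma(dy)}{y\w y^2},\quad y>0.
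\end{equation}
\item[(c)] Let $d\in[0,\iy]$. A probability law on $\R_+$ is the limit law of $NW/x$, for some sequence of systems satisfying \eqref{HT} and $\del\to d$ and for some constants $x$, if and only if it is the law of $M(d,\sigma,\nu)$ for some $\sigma$ and $\nu$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}
Lemma \ref{lem:basic} shows that $\gamma\le\Gamma(\{0\})$. Hence $\sigma^2\ge(1\w C_{\IA}^2)\Gamma(\{0\})$. When $\nu=0$ no server population survives, and the limit is the familiar exponential law with mean $\sigma^2/2$.
\end{remark}

\section{Proof of main result}\label{sec3}

A change of the time unit multiplies $W$, $S$ and $x$ by the same factor and leaves \eqref{Gam} unchanged. We therefore assume in \S\ref{sec3} and \S\ref{sec4} that $x=\del$. Let $\kappa=\del\w1$, so that $\kappa\bd=\del$. In all the lemmas of this section we assume that
\begin{equation}\label{bdd}
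\sup_n\Gamma^n(\R_+)=\sup_n\frac a{\del^2}E[S^*\w\kappa]<\iy.
\end{equation}
The letter $C$ denotes constants that depend only on this bound and on the law of $\IA$. Inequalities are asserted for large $n$, and in particular $a\ge N/2$.

\subsection{Useful identities and preparatory lemmas}

\begin{lemma}\label{lem:basic}
Let $\eta\in(0,1]$ and $\theta=\eta\kappa$. Then
\[
NE[S^*\w\kappa]\le C\del^2,\qquad NP(S^*>\theta)\le C\del\bd/\eta,\qquad \la P(S>\theta)\le C\bd^2/\eta^2.
\]
Moreover, $S^*/\kappa\To0$, $\gamma^n\le(1+o(1))\Gamma^n([0,\eta])$, $m\le C\del^2/N=o(\del)$, and $\la\to\iy$.
\end{lemma}

\pf
The first bound is \eqref{bdd}, and the second follows by Markov's inequality. The third follows from $\la P(S>\theta)\le aP(S^*>\theta)/\theta$. By \eqref{HT} we have $\del\bd/N\to0$, so $P(S^*>\theta)\to0$. The Cauchy-Schwarz inequality, applied to $S1_{\{S\le\theta\}}$, gives
\[
mP(S^*\le\theta)^2\le E[S^*;S^*\le\theta]=a^{-1}\del^2\,\Gamma^n([0,\eta]).
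\]
The remaining claims follow, since $\gamma^n=am/\del^2$ and $\la=a/m$.
\qed

A {\it job} is a time interval $[u,u+s)$. Given $\theta>0$, it is {\it short} if $s\le\theta$ and {\it long} otherwise. For a collection of jobs, let
\begin{itemize}
\item $A(t)$ be the total length of the short jobs that start in $(0,t]$;
\item $R(t)$ be the total residual length of the short jobs in progress at time $t$;
\item $V(t)$ be the number of long jobs in progress at time $t$.
\end{itemize}
Then
\begin{equation}\label{dec}
\int_0^t(\text{number of jobs in progress at }s)\,ds=A(t)+R(0)-R(t)+\int_0^tV(s)ds.
\end{equation}

Two stationary collections will be used. A {\it renewal collection} consists of the intervals of at most $N$ independent stationary renewal processes with gap law $G$. To define the {\it Poisson collection}, let $(T'_k)_{k\in\Z}$ have $T'_0=0$ and IID exponential gaps of rate $\la$, and be independent of the queue. Its jobs are $[T'_k,T'_k+S_k)$, $k\ne0$.

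\begin{lemma}\label{lem:R}
Let $0<\theta\le L$ and $v=NE[S^*;S^*\le\theta]$. For either collection,
\[
E\|R-R(0)\|_L^4\le CL(v^2\theta+v\theta^2).
\]
In particular, if $\theta=\eta\kappa$ and $\eta\le1\le L$, then
\begin{equation}\label{R4}
E\|R-R(0)\|_L^4\le CL\eta\del^4.
\end{equation}
\end{lemma}

\pf
For $h=2^{-l}\theta$, $l\ge0$, call a job an $h$-job if its length lies in $(h/2,h]$, and let $R_h$ be the contribution of such jobs to $R$. The expected number of $h$-jobs that meet $[0,h]$ is at most
\[
\frac NmE[S+h;\,h/2<S\le h]\le3NP(h/2<S^*\le h)\le6v/h.
\]
On $[0,h]$, write $R_h$ as a sum over the renewal processes that have such a job or, in the Poisson case, over these jobs. The number of terms is binomial or Poisson with mean at most $6v/h$, and given this number the terms are IID. Each term is a difference of two non-decreasing processes with values in $[0,2h]$, namely the initial residual plus the work started, and the work done. Lemma \ref{lem:mono} therefore gives
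\[
E\|R_h-ER_h(0)\|_h^4\le C(v^2h^2+vh^3).
\]
Cover $[0,L]$ by at most $2L/h$ intervals of length $h$. By stationarity, $E\|R_h-R_h(0)\|_L^4\le CL(v^2h+vh^2)$. The fourth roots are summable over $l$, so Minkowski's inequality proves the first claim. For \eqref{R4}, use $v\le C\del^2$, $\theta\le\eta$ and $\theta\le\eta\del$.
\qed

For $L\ge1$ define
\[
\Lambda=\Lambda^n(L)=\frac a{\del^2L}E[S^*\w\kappa L]=\int\frac{(y/L)\w1}{y\w1}\,\Gamma^n(dy).
\]
If $\{\Gamma^n\}$ is relatively compact, then $\sup_n\Lambda^n(L)\to0$ as $L\to\iy$. For the threshold $\theta=\kappa L$, with $p=P(S^*>\theta)$, we have
\begin{equation}\label{vp}
aE[S^*;S^*\le\theta]\le\del^2L\Lambda,\qquad ap\le\del\bd\Lambda.
\end{equation}

\begin{lemma}\label{lem:far}
Let $\{\Gamma^n\}$ be relatively compact and let $\eps>0$. For either collection, with threshold $\theta=\kappa L$,
\[
\lim_{L\to\iy}\limsup_nP\Big(|R(t)-R(0)|+\int_0^t|V(s)-EV(s)|ds>\eps\del(t\vee L)\text{ for some }t\ge0\Big)=0.
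\]
\end{lemma}

\pf
By Lemma \ref{lem:R} and \eqref{vp},
\[
\sum_{j\ge0}P\big(\|R-R(0)\|_{2^{j+1}L}>\tfrac12\eps\del2^jL\big)\le C\eps^{-4}(\Lambda^2+\Lambda).
\]
The mean and the variance of $V(0)$ are at most $Np$. Hence $E|V(0)-EV(0)|\le(2Np)\w\sqrt{Np}\le C\del(\Lambda+\sqrt\Lambda)$, where the first term of the minimum is used if $\del\le1$ and the second if $\del>1$. Now apply \eqref{wiener}.
\qed

Let $Z(t)=\#\{k\in\Z:T'_k\le t<T'_k+S_k\}$, and let $Z^0$ be the same count without $k=0$. For $t\in\R$ define
\begin{equation}\label{Y}
\xi^n(t)=\frac1\del\int_0^t(Z^0(s)-a)ds,\qquad
Y^n(t)=\frac1\del\Big(\int_0^{T'_k}Z(s)ds-NT_k\Big),\quad k=\lfloor\la t\rfloor.
\end{equation}
Let $\Pi$ be the counting function of $\{T'_k:k\ne0\}$, normalized by $\Pi(0)=0$, and set $\zeta^n(t)=\xi^n(t)-\frac m\del(\Pi(t)-\la t)$. Substitution gives
\begin{equation}\label{Ydec}
Y^n(t)=\zeta^n(T'_k)+\frac m\del(k-\la T_k)-T_k+o_P(1),\qquad k=\lfloor\la t\rfloor,
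\end{equation}
where the error is at most $(S_0+m)/\del$ for all $t$. Note that $m/\del=(\gamma^n/\la)^{1/2}$.

\begin{lemma}\label{lem:desc}
The variables $\|\xi^n\|_L$ are tight for each $L$. The processes $\xi^n$, $\zeta^n$ and $Y^n$ have no fast descents.
\end{lemma}

\pf
Since $\xi^n$ has stationary increments, it suffices to consider it on $[0,L]$, $L\ge1$. Apply \eqref{dec} to the Poisson collection with $\theta=\eta\kappa$:
\begin{equation}\label{xidec}
\del\xi^n(t)=(A(t)-EA(t))+(R(0)-R(t))+\int_0^t(V(s)-EV(s))ds.
\end{equation}
The first term is a compensated compound Poisson process. Its second and fourth cumulants per unit time are at most $C\del^2$ and $C\del^4\eta^2$. By Doob's inequality on intervals of length $h\le1$, its oscillation over times at most $h$ apart has fourth moment at most $CL\del^4(h+\eta^2)$. The second term is bounded by \eqref{R4}.

For the third term, $V(0)$ is Poisson with mean $q\le C\del\bd/\eta$. Thus $E[((q-V(0))^+)^2]\le q\w q^2\le C\del^2/\eta^2$. By the Cauchy-Schwarz inequality, the largest descent of this term over times at most $h$ apart has second moment at most $CLh\del^2/\eta^2$. Letting $h\to0$ and then $\eta\to0$ shows that $\xi^n$ has no fast descents. Since $E|V(0)-q|=2E(q-V(0))^+$, the same estimates with $\eta=1$ show that $\|\xi^n\|_L$ is tight.

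By Donsker's theorem, $\frac m\del(\Pi(t)-\la t)$ and $\frac m\del(k-\la T_k)$ are $C$-tight. Also $T_{\lfloor\la t\rfloor}$ and $T'_{\lfloor\la t\rfloor}$ converge to $t$ locally uniformly in probability. The claims for $\zeta^n$ and $Y^n$ now follow from \eqref{Ydec}.
\qed

The next lemma allows mass to escape to infinity. This is needed for the necessity part of Theorem \ref{th1}(a).

\begin{lemma}\label{lem:fdd}
Suppose that $\del\to d$, $\gamma^n\to\gamma$, and $\Gamma^n\to\Gamma$ weakly on $[0,\iy]$. If $d=0$, suppose also that $\Gamma(\{\iy\})=0$. Then the FDD of $Y^n(t)+t$, $t\in\R$, converge to those of a process $\xi$ with the following properties.
\begin{itemize}
\item[(a)] The processes $-\xi(-\,\cdot\,)$ and $\xi$ have the same FDD.
\item[(b)] If $\Gamma(\{\iy\})=0$, then on $\R_+$ it is the process of \S\ref{sec23} with parameters \eqref{char}. In this case the FDD of $\xi^n$ converge to those of the same process with $\sigma^2=\Gamma(\{0\})$.
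\item[(c)] If $\Gamma\ne0$, then $P(\xi(t)>z)>0$ for all $t>0$ and $z\in\R$.
\end{itemize}
\end{lemma}

\pf
Let $g$ be a step function with bounded support. The exponential formula for Poisson integrals gives
\[
\log E\exp\Big(i\int g\,d\xi^n\Big)=\la\int E\,e\Big(\frac1\del\int_u^{u+S}g\Big)du=\int\psi_\del(y)\Gamma^n(dy),
\]
where
\[
\psi_\del(y)=\frac{\bd^2}{y\w y^2}\int_\R e\Big(\frac1{\bd}\int_0^yg(u+\kappa s)ds\Big)du.
\]
Since $|e(z)|\le(z^2/2)\w2|z|$, we have $|\psi_\del(y)|\le\int g^2+2\int|g|+(\int|g|)^2$ for all $\del$ and $y$. By dominated convergence, $\psi$ extends continuously to $(\del,y)\in[0,\iy]\times[0,\iy)$, with $\psi_\del(0)=-\frac12\int g^2$ and
\[
\psi_0(y)=\frac{\int e(yg(u))du}{y\w y^2},\qquad \psi_\iy(y)=-\frac{\int(\int_u^{u+y}g)^2du}{2(y\w y^2)}.
\]
If $\kappa y$ is large, the integrand in $\psi_\del(y)$ equals $e(\del^{-1}\int g)$ on an interval of length $\kappa y-O(1)$. Outside this interval it is nonzero only on a set of bounded measure, where it is $O(\del^{-2})$. So $\psi$ also extends continuously to $(0,\iy]\times[0,\iy]$, with $\psi_\del(\iy)=\del\bd\,e(\del^{-1}\int g)$ and $\psi_\iy(\iy)=-\frac12(\int g)^2$. Consequently $\int\psi_\del\,d\Gamma^n\to\int\psi_d\,d\Gamma$.

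For $\zeta^n$, the argument of $e$ is $z_1-z_2$, where $z_1=\del^{-1}\int_u^{u+S}g$ and $z_2=mg(u)/\del$. We use the identity
\[
e(z_1-z_2)=e(z_1)+e(-z_2)+(\exp(iz_1)-1)(\exp(-iz_2)-1).
\]
Since $m/\del\to0$ and $\la m^2/\del^2\to\gamma$, the second term contributes $-\frac\gamma2\int g^2$ in the limit. By size biasing and $S^*/\kappa\To0$,
\[
\frac\del a\,\la E[\exp(iz_1)-1]=E\Big[\frac{\exp(i\del^{-1}\int_u^{u+S^*}g)-1}{S^*/\del}\Big]\to ig(u)
\]
boundedly, at every continuity point of $g$. So the third term contributes $\gamma\int g^2$. Thus the FDD of $\zeta^n$ converge, and the limit is stochastically continuous by the bound on $\psi$.

Fix $t$ and let $L>|t|+h$. When $|T'_k-t|\le h$, we have
\[
\zeta^n(t-h)-\omega_L(\zeta^n,2h)\le\zeta^n(T'_k)\le\zeta^n(t+h)+\omega_L(\zeta^n,2h).
\]
Hence Lemma \ref{lem:desc} allows us to replace $\zeta^n(T'_k)$ by $\zeta^n(t)$ in \eqref{Ydec}. The second term of \eqref{Ydec} is independent of $\zeta^n$, and converges to a Brownian motion with variance parameter $\gamma C_{\IA}^2$. This proves convergence of the FDD, with
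\[
\log E\exp\Big(i\int g\,d\xi\Big)=\int\psi_d\,d\Gamma-\tfrac12(C_{\IA}^2-1)\gamma\int g^2.
\]
This expression is unchanged when $g$ is replaced by $g(-\,\cdot\,)$, which gives (a). Comparison with \S\ref{sec23} gives (b). If $\Gamma\ne0$, then by Remark \ref{rem1} the infinitely divisible law of $\xi(t)$ has a Gaussian part or a nonzero L\'evy measure on $(0,\iy)$. This gives (c).
\qed

\subsection{Comparison with a saturated system}

A {\it saturated system} with initial vector $r\in\R_+^N$ works as follows. Server $i$ first becomes free at time $r_i$. Jobs of lengths $S_0,S_1,\dots$ are started in this order, each as soon as a server is free. Call their starting times $c_0\le c_1\le\cdots$. At each step the smallest entry $c_k$ of the vector of free times is replaced by $c_k+S_k$. This operation preserves the coordinatewise order of sorted vectors and commutes with time shifts. No server idles, so
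\begin{equation}\label{work}
Nt=\sum_{i=1}^Nr_i\w t+\sum_{k\ge0}S_k\w(t-c_k)^+,\qquad t\ge0.
\end{equation}

We choose $r$ from the Poisson collection. The number $K$ of its jobs in progress at time $0$ is Poisson with mean $a$. Listed in random order, their pairs (length, residual length) are IID copies of $(S^*,\upsilon S^*)$, where $\upsilon$ is an independent uniform variable on $[0,1]$. Label them $2,\dots,K+1$, and extend them to an infinite IID sequence $(S_i^*,r_i)_{i\ge2}$ independent of $K$. From now on, $c_k$ refers to $r=(0,r_2,\dots,r_N)$.

The server that receives job $k$ is determined by $r$ and $S_0,\dots,S_{k-1}$. Hence the servers generate independent renewal processes. The first has a renewal at $c_0=0$, and the others form a renewal collection. Their superposition is the part in $\R_+$ of the Palm version of a superposition of $N$ independent stationary renewal processes \cite[Ch.\ 1]{BB}. That point process is simple, and its law is invariant under reflection. Therefore, for each $k$,
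\begin{equation}\label{rev}
(c_k-c_{k-j})_{0\le j\le k}\text{ has the same law as }(c_j)_{0\le j\le k}.
\end{equation}

\begin{lemma}\label{lem:upper}
(a) $W$ is stochastically dominated by $\sup_{k\ge0}(c_k-T_k)$.

\noindent(b) If $\{\Gamma^n\}$ is relatively compact, then
\[
\lim_{L\to\iy}\limsup_nP(c_k>T_k\text{ for some }k\ge2\la L)=0.
\]
\end{lemma}

\pf
(a) Consider the queue that is empty just before customer $0$ arrives. Let $s_k=\max_{0\le j\le k}(T_j-c_j)$ and $s_{-1}=0$. We claim that, before customer $k$, its sorted vector of free times is at most that of the saturated system shifted by $s_{k-1}$. This is clear for $k=0$. If it holds for $k$, then customer $k$ starts by time $T_k\vee(c_k+s_{k-1})=c_k+s_k$, and so it holds for $k+1$. Thus customer $k$ waits at most $\max_{0\le j\le k}[(c_k-c_j)-(T_k-T_j)]$. By \eqref{rev} and the independence of $(c_k)$ and $(T_k)$, this has the law of $\max_{0\le j\le k}(c_j-T_j)$. Let $k\to\iy$.

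(b) Take $\theta=\kappa L$. By \eqref{vp}, $p\to0$. Call an event {\it likely} if its probability tends to one when $n\to\iy$ and then $L\to\iy$.

Consider a renewal collection with exactly $N$ processes. By \eqref{dec} and Lemma \ref{lem:far}, it is likely that $|A(t)-N(1-p)t|\le\del(t\vee L)/12$ for all $t\ge0$. The first renewal of the first process occurs by time $L$ with probability at least $1-p$. Seen from that renewal, the collection has the law of the saturated system. It is therefore likely that
\begin{equation}\label{start}
\sum_{j:\,c_j\le t}S_j1_{\{S_j\le\theta\}}\ge N(1-p)t-\del t/4\qquad\text{for all }t\ge L.
\end{equation}

Next, $\sum_{0\le j<k}S_j1_{\{S_j\le\theta\}}-a(1-p)T_k$ is a centered random walk. By \eqref{vp} and Lemma \ref{lem:basic}, its step variance is at most $\del^2(L\Lambda+C)/\la$. By \eqref{doob} and the strong law of large numbers, it is likely that
\begin{equation}\label{arr}
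\sum_{0\le j<k}S_j1_{\{S_j\le\theta\}}\le a(1-p)T_k+\frac{\del k}{8\la}\quad\text{and}\quad T_k\ge\frac k{2\la}\qquad\text{for all }k\ge2\la L.
\end{equation}
Suppose that $c_k>T_k$ for such a $k$. Only jobs $j<k$ have started by time $T_k\ge L$. So \eqref{start} and \eqref{arr} give $\del(1-p)T_k\le\del T_k/2$, which is false once $p<1/2$.
\qed

The next two lemmas assume $N\to\iy$. Together with \eqref{HT}, this gives $\bd^2=o(N)$.

\begin{lemma}\label{lem:local}
Suppose that $N\to\iy$. For every $L\ge1$,
\[
\mathcal E:=\max_{0\le k\le\la L}\Big|Nc_k-\int_0^{T'_k}Z(s)ds\Big|=o_P(\del).
\]
\end{lemma}

\pf
Throughout the proof $0\le k\le\la L$. By \eqref{work} and the definition of $Z$,
\begin{align}
Nc_k&=\sum_{i=2}^Nr_i\w c_k+\sum_{0\le j<k}S_j\w(c_k-c_j),\label{s1}\\
\int_0^{T'_k}Z(s)ds&=\sum_{i=2}^{K+1}r_i\w T'_k+\sum_{0\le j<k}S_j\w(T'_k-T'_j).\label{s2}
\end{align}
Fix $\eta\in(0,1]$ and take $\theta=\eta\kappa$. Let $\ell$ be the number of long jobs among the initial jobs $2,\dots,N$ and the jobs $0\le j\le\la L$. By Lemma \ref{lem:basic}, $E\ell\le CL\bd^2/\eta^2=o(N)$. From \eqref{s1}, $Nc_k\le N+\ell c_k+\sum_{0\le j<k}S_j$, and the last sum has mean at most $NL$. Hence $H^n=\max_k(c_k\vee T'_k)$ is tight. We compare \eqref{s1} and \eqref{s2} in three parts.

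{\it Short jobs.} In either formula they contribute $\sum_{0\le j<k}S_j1_{\{S_j\le\theta\}}$, plus their initial residual work, minus their final residual work. The first server in \eqref{s1}, and job $0$ in \eqref{s2}, each account for at most $\theta$ of residual work. So the two contributions differ by at most
\[
D=\|R_1-R_1(0)\|_{H^n}+\|R_2-R_2(0)\|_{H^n}+2\eta\del,
\]
where $R_1$ belongs to the renewal collection of servers $2,\dots,N$ and $R_2$ to the Poisson collection.

{\it Long jobs that appear in only one formula.} Their expected number is
\[
E|K-N+1|\,P(S^*>\theta)\le C\sqrt N\,\frac{\del\bd}{\eta N}=o(\del).
\]
Each contributes at most $H^n$, so together they contribute $o_P(\del)$.

{\it Long jobs that appear in both formulas.} Let $Q=\max_k|\int_0^{T'_k}(Z(s)-N)ds|$. By Lemma \ref{lem:desc}, $Q=O_P(\del)$. Since $\max_k|c_k-T'_k|\le(\mathcal E+Q)/N$, the contributions of these jobs differ by at most $2\ell(\mathcal E+Q)/N$.

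As $\ell/N\to0$ in probability, we obtain $\mathcal E\le2D+o_P(\del)$. By \eqref{R4}, for $H\ge1$ and $\eta<\eps/12$,
\[
\limsup_nP(\mathcal E>\eps\del)\le\limsup_nP(H^n>H)+CH\eta\eps^{-4}.
\]
Let $\eta\to0$ and then $H\to\iy$.
\qed

We now prove the matching lower bound. The servers of the queue need not be in the state $r$ at time $0$. We show that the shortfall is small in total, and that it therefore has little effect on most starting times.

\begin{lemma}\label{lem:lower}
Suppose that $N\to\iy$. For all $L,\eps>0$,
\[
\int_0^LP\big(NW/\del<-Y^n(-t)-\eps\big)dt\to0.
\]
\end{lemma}

\pf
Let $\underline r$ be the coordinatewise minimum of two sorted vectors, namely $r$ and the vector of the $N$ largest of $(T_j+S_j)^+$, $j<0$. Let $\underline c_k$ be the starting times in the saturated system with initial vector $\underline r$. We have $B_j\ge T_j$ for $j<0$ and $B_k\ge0$ for $k\ge0$. So \eqref{rec} and monotonicity give, by induction,
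\begin{equation}\label{under}
\underline c_k\le B_k\w c_k,\qquad k\ge0.
\end{equation}

{\it The initial shortfall.} Fix $H\ge2$. For $t\ge0$ let
\[
n_0(t)=\#\{2\le i\le N:r_i>t\},\qquad n_1(t)=\#\{j<0:T'_j+S_j>t\},
\]
and define $n_2(t)$ like $n_1(t)$, with $T_j$ in place of $T'_j$. For $0\le t\le H$,
\[
\sum_ir_i\w t-\sum_i\underline r_i\w t=\int_0^t(n_0-n_2)^+ds\le\Delta:=\int_0^H(|n_0-n_1|+|n_1-n_2|)ds.
\]
We claim that $E\Delta=o(\del)$. By Lemma \ref{lem:basic}, $E[S^*\w H]\le(H/\kappa)E[S^*\w\kappa]\le CH\del\bd/N$. Hence
\[
E\int_0^H|n_0-n_1|ds\le E|K-N+1|\,E[S^*\w H]\le CH\del\bd/\sqrt N=o(\del).
\]
Let $J(u)$ and $J'(u)$ count the points $T_j$ and $T'_j$, respectively, in $(-u,0)$. For renewal processes with finite variance, $E|J(u)-\la u|\le C(1+\sqrt{\la u})$, and likewise for $J'$ \cite[Ch.\ V]{Asm}. Since the service times are independent of both arrival sequences,
\begin{align*}
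E|n_1(t)-n_2(t)|&\le\sum_{j<0}E\big|1_{\{T_j+S>t\}}-1_{\{T'_j+S>t\}}\big|\\
&=E\big[|J(S-t)-J'(S-t)|;S>t\big]\le CE\big[1+\sqrt{\la S};S>t\big].
\end{align*}
Integration and the Cauchy-Schwarz inequality give
\[
E\int_0^H|n_1-n_2|ds\le Cm+C\big(aE[S^*\w H]\,m\big)^{1/2}\le Cm+C\del(H\del\bd/N)^{1/2}=o(\del).
\]
This proves the claim.

{\it Its effect on the starting times.} Subtract the identities \eqref{work} for $r$ and $\underline r$. For $0\le t\le H$,
\[
\sum_{k\ge0}\big[S_k\w(t-\underline c_k)^+-S_k\w(t-c_k)^+\big]\le\Delta.
\]
Each term is non-negative. If $c_k+S_k\le H$, the integral of the $k$th term over $[0,H]$ equals $S_k(c_k-\underline c_k)$. Since $S_k$ is independent of $(c_k,\underline c_k)$,
\[
E[S;S\le1]\sum_{k\ge0}E[c_k-\underline c_k;\,c_k\le H-1]\le H\,E\Delta=o(\del).
\]
Here $E[S;S\le1]=mP(S^*\le1)=(1+o(1))N/\la$. The variables $c_{\lceil\la L\rceil}$ are tight, as shown in the preceding proof, and $H$ is arbitrary. So Markov's inequality yields
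\[
\frac1\la\sum_{0\le k\le\lceil\la L\rceil}P\big(N(c_k-\underline c_k)>\eps\del/2\big)\to0.
\]
Together with \eqref{under} and Lemma \ref{lem:local}, this gives
\[
\frac1\la\sum_{0\le k\le\lceil\la L\rceil}P\big(NW_k/\del<Y^n(k/\la)-\eps\big)\to0.
\]
By stationarity in the customer index, $(W_k,Y^n(k/\la))$ has the law of $(W,-Y^n(-k/\la))$. The lemma follows.
\qed

When $\del\to0$ we also use a single server of speed $N$. Its stationary workload is
\[
U=\sup_{k\ge0}(S_{-1}+\dots+S_{-k}+NT_{-k}).
\]
Let $F$ be the total remaining work, at time $0$, of the customers $k<0$ in the $N$-server queue. Work is done at rate at most $N$, so $U\le F$.

\begin{lemma}\label{lem:single}
Suppose that $\del\to0$.

\noindent(a) The sum of the service times of the customers $k<0$ in service at time $0$ is $o_P(\del)$.

\noindent(b) If $\liminf_n\Gamma^n((1,\iy))>0$, then $NW/\del$ does not converge to zero in probability.
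\end{lemma}

\pf
(a) The expected number of points $T_k$, $k>0$, in any interval of length $s$ is at most $\la s+C$ \cite[Ch.\ V]{Asm}. These points are independent of $(W_0,S_0)$. By stationarity and Lemma \ref{lem:basic},
\begin{align*}
E\sum_{k<0}(S_k\w\del)1_{\{B_k\le0<B_k+S_k\}}&=E\big[(S_0\w\del)\,\#\{k>0:W_0\le T_k<W_0+S_0\}\big]\\
&\le aE[S^*\w\del]+Cm=o(\del).
\end{align*}
The truncation has no effect when the sum is less than $\del$, so (a) follows.

(b) Suppose that $NW/\del\To0$. Given $\eps>0$, let $q=\lceil\eps\del/m\rceil$. Then $q\to\iy$ and $-NT_{-q}/\del\To\eps$. So with probability tending to one, all customers $k\le-q$ have started service by time $0$. The customers $-q<k<0$ have mean total work at most $\eps\del$. Since $\eps$ is arbitrary, (a) shows that $F/\del\To0$. Hence $\hat U:=U/\del\To0$.

We show that this is impossible. Let $b=\Gamma^n((1,\iy))=\la E[S;S>\del]/\del$. With $\hat U$, $S$ and $\IA$ independent, set
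\[
X_1=\frac S\del-\frac{N\,\IA}{\la\del},\qquad X_2=\frac{S1_{\{S\le\del\}}}\del-\frac{N\,\IA}{\la\del}.
\]
Then $EX_1=-1/\la$ and $EX_2=-(1+b)/\la$. By Lindley's equation, $(\hat U+X_1)^+$ has the law of $\hat U$, and $E(\hat U+X_1)^-=-EX_1$ \cite[Ch.\ X]{Asm}. Let $\phi(z)=((1-z)^+)^2$ for $z\ge0$ and $\phi(z)=1-2z$ for $z<0$. This function is convex, non-increasing and non-negative. Therefore
\begin{gather*}
E\phi(\hat U+X_1)-E\phi(\hat U)=\frac2\la,\qquad
E\phi(\hat U+X_2)-E\phi(\hat U)\ge\frac{2(1+b)}\la E(1-\hat U)^+,\\
E\phi(\hat U+X_2)-E\phi(\hat U+X_1)\le P(S>\del)\Big(1+\frac{2N}{\la\del}\Big)\le\frac b\la(1+o(1)).
\end{gather*}
It follows that $2(1+b)E(1-\hat U)^+\le2+b(1+o(1))$. Since $b$ is bounded away from zero, this contradicts $\hat U\To0$.
\qed

\subsection{Proof of Theorem \ref{th1}}

We first prove (b), and write $M=M(d,\sigma,\nu)$. By passing to subsequences, we may assume that $N\to\iy$ or that $N$ is bounded.

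\medskip
{\it Part (b), the case $N\to\iy$.}
Let $z\ge0$ and $\eps>0$. By Lemmas \ref{lem:upper} and \ref{lem:local},
\[
\limsup_nP(NW/\del>z+2\eps)\le\limsup_nP\Big(\sup_{0\le t\le2L}Y^n(t)>z+\eps\Big)+\eps_L,
\]
where $\eps_L$ does not depend on $z$ and tends to zero as $L\to\iy$. If $2L/h$ is an integer, the supremum is at most $\max_{0\le j\le2L/h}Y^n(jh)+\omega_{2L}(Y^n,h)$. By Lemma \ref{lem:fdd}, the maximum converges in law to a finite variable that is at most $M$. Together with Lemma \ref{lem:desc}, this shows that $NW/\del$ is tight and that
\begin{equation}\label{ub}
\limsup_nP(NW/\del>z+2\eps)\le P(M\ge z).
\end{equation}

For the reverse bound, let $t_1,t_2,\dots$ be IID uniform on $[0,L]$ and independent of everything else. By Lemma \ref{lem:lower}, for each fixed $q$,
\begin{equation}\label{lb}
NW/\del\ge\max_{l\le q}\big(-Y^n(-t_l)\big)-o_P(1).
\end{equation}
By Lemma \ref{lem:fdd}, the maximum converges in law to $\max_{l\le q}(\xi(t_l)-t_l)$. Let $q\to\iy$ and then $L\to\iy$. Right-continuity of $\xi$ gives $\liminf_nP(NW/\del>z-\eps)\ge P(M>z)$. Tightness now shows that $M$ is finite, and \eqref{ub} completes the proof of convergence.

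\medskip
{\it Part (b), the case of bounded $N$.}
Here $\del\to0$. The variable $U/\del$ has the law of the supremum of the random walk $\del^{-1}(\sum_{0\le j<k}S_j-NT_k)$. For $s\in\R$, we have $E\exp(isS/\del)=1+ism/\del+Ee(sS/\del)$ and $\la Ee(sS/\del)=\int e(sy)(y\w y^2)^{-1}\Gamma^n(dy)$. Expanding the logarithm to second order gives
\[
\la\log E\exp(is(S-m)/\del)\to\int e(sy)\nu(dy)-\tfrac12(\Gamma(\{0\})-\gamma)s^2.
\]
The arrivals add drift $-1$ and an independent Gaussian term with variance $\gamma C_{\IA}^2$. So the walk at step $\lfloor\la\rfloor$ converges in law to $\xi(1)-1$. For random walks, this implies convergence of the walk at step $\lfloor\la t\rfloor$ to the L\'evy process $\xi(t)-t$ in the Skorokhod topology \cite[Th.\ 16.14]{Kal}.

To control large times, take $\theta=\kappa L$. By \eqref{wiener} and \eqref{vp}, with probability at least $1-8\Lambda$ we have $\sum_{0\le j<k}S_j1_{\{S_j>\theta\}}\le\del k/(8\la)$ for all $k$. If \eqref{arr} also holds, the walk is negative for all $k\ge2\la L$. Hence $U/\del$ is tight and $U/\del\To M$.

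By Lemma \ref{lem:basic}, $\sum_{i=2}^Nr_i=o_P(\del)$. So \eqref{s1} and Lemma \ref{lem:upper}(a) show that $NW/\del$ is stochastically dominated by variables that converge in law to $M$. In particular, it is tight.

It remains to show that $U\le NW+o_P(\del)$. Let $S_{\max}$ be the largest service time among the customers $k<0$ present at time $0$. At time $W$ fewer than $N$ of them remain, so $U\le F\le NW+NS_{\max}$. Let $q=\lceil H\del/m\rceil$, so that $-NT_{-q}/\del\To H$. By tightness, all customers $k\le-q$ have started by time $0$, except on an event whose probability is asymptotically small when $H$ is large. By Lemma \ref{lem:basic}, $qP(S>\eta\del)\le Cq/(\la\eta^2)\to0$ for each $\eta\in(0,1]$. These facts and Lemma \ref{lem:single}(a) give $S_{\max}=o_P(\del)$, as required.

\medskip
{\it Part (a).}
If $\{\Gamma^n\}$ is relatively compact, then $\{\gamma^n\}$ is bounded by Lemma \ref{lem:basic}. Every subsequence then has a further subsequence to which (b) applies. Hence $NW/x$ is tight.

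Conversely, suppose that $NW/x$ is tight and $\{\Gamma^n\}$ is not relatively compact. Let $h_n(x)$ be the total mass of the measure in \eqref{Gam}, regarded as a function of $x$. It is continuous and decreases to zero. For $H\ge1$,
\[
\Gamma^n((H,\iy))\le h_n(Hx),\qquad\Gamma^n(\R_+)\le Hh_n(Hx).
\]
So there is $\eps_0>0$ with $\limsup_nh_n(Hx)>\eps_0$ for every $H$. Along a subsequence we can therefore choose $x'$ with $x'/x\to\iy$ and $h_n(x')=\eps_0$. Replace $x$ by $x'$, and change the time unit so that $x'=\del$. Now
\[
NW/\del\To0\qquad\text{and}\qquad\Gamma^n(\R_+)=\eps_0.
\]
Along a further subsequence, $\del\to d$, $\gamma^n\to\gamma$, and $\Gamma^n\to\Gamma\ne0$ weakly on $[0,\iy]$. Each of the following cases gives a contradiction.
\begin{itemize}
\item If $\Gamma(\{\iy\})=0$, part (b) gives $M=0$ a.s. This contradicts Lemma \ref{lem:fdd}(c).
\item If $\Gamma(\{\iy\})>0$ and $d>0$, then $N\to\iy$. Lemmas \ref{lem:lower} and \ref{lem:fdd} give $\int_0^1P(\xi(t)-t>1)dt=0$. This again contradicts Lemma \ref{lem:fdd}(c).
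\item If $\Gamma(\{\iy\})>0$ and $d=0$, we contradict Lemma \ref{lem:single}(b).
\end{itemize}

{\it Part (c).}
By (a) and (b), every limit has the stated form. Conversely, let $(d,\sigma,\nu)$ be given. Choose $\del=\del^n\in(0,\iy)$ with $\del\to d$, and set $x=\del$. Let $\nu_n$ be the restriction of $\nu$ to $[1/n,n]$, and let $g_n=\sigma^2/C_{\IA}^2+1/n$. Define the measure $\la G$ as the sum of the image of $\bd^2\nu_n$ under $y\mapsto\kappa y$ and an atom at $g_n\del^2/N$. The mass of the atom is chosen so that $a=N-\del$.

If $n$ is fixed and $N\to\iy$, the atom carries asymptotically all of the load and all of the arrivals. So $\gamma^n\to g_n$, and $\Gamma^n$ converges to $(y\w y^2)\nu_n(dy)$ plus an atom of mass $g_n$ at zero. If $N^n$ grows fast enough, then \eqref{HT} holds and (b) applies with $\gamma=\Gamma(\{0\})=\sigma^2/C_{\IA}^2$. The limit is $M(d,\sigma,\nu)$.
\qed

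\section{Poisson arrival model}\label{sec4}

With Poisson arrivals, the three forms of the limit come from a single approximation, which holds on the probability space of the queue.

\subsection{Statement of the approximation}

Let $Z(t)=\#\{k:T_k\le t<T_k+S_k\}$ be the number of busy servers in the infinite-server queue with the same input. Define
\[
X=\sup_{t\ge0}\int_{-t}^0(Z(s)-N)ds.
\]
This is the content of a fluid buffer that is filled at rate $Z$ and drained at rate $N$.

\begin{theorem}\label{th2}
Assume \eqref{HT}, that $N\to\iy$, and that $\IA$ is exponential. If $NW/x$ is tight, then $(NW-X)/x\to0$ in probability.
\end{theorem}

\subsection{Proof of Theorem \ref{th2}}

By Theorem \ref{th1}(a) and a subsequence argument, we may assume the hypotheses of part (b), with $x=\del$. Then $NW/\del\To M$, where $\sigma^2=\Gamma(\{0\})$.

The proofs of Lemmas \ref{lem:local} and \ref{lem:lower} do not use the independence of $(T_k)$ and $(T'_k)$. We may therefore take $T'_k=T_k$ in them, and \eqref{lb} remains valid. Let $f^n(t)=-\xi^n(-t)-t$. Then
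\[
X/\del=\sup_{t\ge0}f^n(t),\qquad -Y^n(-t)=f^n(-T_{\lfloor-\la t\rfloor}),\quad t\ge0.
\]
The law of the Poisson collection is invariant under reflection, so $f^n$ has the law of $t\mapsto\xi^n(t)-t$.

Use \eqref{xidec} with $\theta=\kappa L$. Bound its first term by \eqref{doob} and \eqref{vp}, and the other two by Lemma \ref{lem:far}. This gives $\lim_{L\to\iy}\limsup_nP(\sup_{t\ge L}f^n(t)>0)=0$. Since $f^n$ has no fast descents and its FDD converge to those of $\xi(t)-t$, it follows that $X/\del\To M$.

The same two facts show that, if $L$ and then $q$ are large, the maximum in \eqref{lb} is within $\eps$ of $X/\del$ with probability at least $1-\eps$ for all large $n$. Hence $NW/\del\ge X/\del-o_P(1)$. The bounded variable $\arctan(NW/\del)-\arctan(X/\del)$ has mean tending to zero, and its negative part tends to zero in probability. So it tends to zero in probability. The theorem follows by tightness.
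\qed

\section{Formulas for steady-state performance}\label{sec5}

\subsection{Steady-state delay with heavy-tailed service times}

Let $G$ be fixed, and let $P(S>s)$ be regularly varying with index $-\beta$, where $1<\beta<2$. Since $\del\bd/\la\to0$, there are constants $u=u^n\to\iy$ with
\begin{equation}\label{u}
\frac{\la\,u\,P(S>u)}{\del\bd}\to1.
\end{equation}

\begin{corollary}\label{cor1}
Assume \eqref{HT} and $\del\to d$. Then $NW/(\bd u)\To M=M(d,0,\nu)$, where $\nu(dy)=\beta y^{-\beta-1}dy$. The limit does not depend on the law of $\IA$, and it has the following form.
\begin{itemize}
\item[(i)] If $d=0$, it is the Mittag-Leffler law
\[
E\exp(-sM)=\frac1{1+k_\beta s^{\beta-1}},\qquad k_\beta=\int_0^\iy(\exp(-y)-1+y)\,\nu(dy).
\]
\item[(ii)] If $0<d<\iy$, then $M=\sup_t(\xi_0(t)-t)$, where the process $\xi_0$ of \S\ref{sec23}(ii) is, up to scaling, the intermediate Telecom process of \cite{GK,KT}.
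\item[(iii)] If $d=\iy$, then, with $w_H$ a standard fractional Brownian motion of Hurst index $H=(3-\beta)/2$,
\[
M=\sup_{t\ge0}\Big(\sqrt{\frac2{(\beta-1)(2-\beta)(3-\beta)}}\;w_H(t)-t\Big).
\]
\end{itemize}
\end{corollary}

\pf
With $x=\bd u$, \eqref{Gam} and \eqref{u} give
\[
\Gamma^n(dy)=(1+o(1))\,(y\w y^2)\,\frac{P(S/u\in dy)}{P(S>u)}.
\]
By regular variation, this converges vaguely on $(0,\iy)$ to $(y\w y^2)\nu(dy)$. By Karamata's theorem, the masses of $[0,\eta]$ and $(1/\eta,\iy)$, $\eta<1$, converge to $\beta\eta^{2-\beta}/(2-\beta)$ and $\beta\eta^{\beta-1}/(\beta-1)$. So the convergence is weak and $\Gamma(\{0\})=0$. Lemma \ref{lem:basic} gives $\gamma^n\to0$, and Theorem \ref{th1}(b) applies.

In (i), $\Phi(s):=\log E\exp(-s(\xi(1)-1))=s+k_\beta s^\beta$. The Pollaczek-Khinchine formula for L\'evy processes without negative jumps \cite[Ch.\ IX]{Asm} reads $E\exp(-sM)=s\Phi'(0)/\Phi(s)$. In (iii),
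\[
E\xi_0(t)^2=\int_0^t\!\!\int_0^t\!\int(y-|s-s'|)^+\nu(dy)\,ds\,ds'=\frac{2t^{3-\beta}}{(\beta-1)(2-\beta)(3-\beta)}.
\]
\qed

For a Pareto tail and $1\le\del=o(\sqrt N)$, the corollary shows that $W$ has order
\[
\big(N^{2-\beta}/\del^{3-\beta}\big)^{1/(\beta-1)}.
\]
Thus the delay is much longer than a service time in the NDS regime. The two are comparable when the number of spare servers has order $N^{(2-\beta)/(3-\beta)}$, and the delay then has the limit law in (iii).

\subsection{Steady-state delay with vacations in the NDS regime}

We use the NDS scaling of \cite{Atar,AKL}. Let $N=\lceil\sqrt n\rceil$ and $\la/n\to\mu>0$, and let the individual service rate $\mu_{ind}$ satisfy $n^{-1/2}(\la-N\mu_{ind})\to b$. Service times are $1/\mu_{ind}$ times a fixed positive variable with mean $1$ and variance $C_S^2<\iy$. After each service, independently and with probability $q^n$, the server takes a vacation whose length has a fixed law with finite mean $h$. Assume that $\la q^n\to\vartheta$ and $b+\mu\vartheta h<0$.

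\begin{corollary}\label{cor2}
Let $V$ be the stationary $M/G/\iy$ process with arrival rate $\vartheta$ and the vacation law as its service law, and let $w$ be an independent SBM. Then
\[
\mu_{ind}W\To\sup_{t\ge0}\Big(\int_0^t[b+\mu V(s)]ds+\sqrt{\mu(C_{\IA}^2+C_S^2)}\;w(t)\Big).
\]
\end{corollary}

\pf
Here $\mu_{ind}/N\to\mu$ and $\del\to d=-b/\mu-\vartheta h>0$. With $x=\del$,
\[
\Gamma^n(dy)=\bd^{-2}\la(y\w y^2)P(S/\kappa\in dy).
\]
The services that are not followed by a vacation contribute in the limit an atom at zero of mass $(1+C_S^2)/(\mu d^2)$. The others contribute the measure $\nu$ for which the process $V$ of \S\ref{sec23}(ii) is the one in the statement. Also $\gamma^n=\la m^2/\del^2\to1/(\mu d^2)$. Apply Theorem \ref{th1}(b) and multiply by $\mu d$.
\qed

The left side is the delay measured in mean service times. For exponential service, the right side is the steady state of the customer equation obtained in \cite{AKL} for the NDS regime, driven here by an autonomous server population.

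\appendix
\section{Appendix}

\subsection{Sums of monotone processes}

\begin{lemma}\label{lem:mono}
Let $f_1,f_2,\dots$ be IID non-decreasing right-continuous processes on $[0,h]$ with values in $[0,1]$. Let $K$ be an independent binomial or Poisson variable with mean $q$. Then, with a universal constant $C$,
\[
E\Big\|\sum_{i\le K}f_i-qEf_1\Big\|_h^4\le C(q^2+q).
\]
\end{lemma}

\pf
Let $\upsilon_i$ be independent uniform variables on $[0,1]$. Let $\tau_i=\inf\{t\le h:f_i(t)\ge\upsilon_i\}$, with $\tau_i=h+1$ if the set is empty. Then $f_i(t)=P(\tau_i\le t\,|\,f_i)$ for $t\le h$. The Dvoretzky-Kiefer-Wolfowitz inequality \cite{DKW} states that
\[
P\Big(\sup_t\Big|\sum_{i\le k}\big(1_{\{\tau_i\le t\}}-P(\tau_i\le t)\big)\Big|>z\sqrt k\Big)\le C\exp(-2z^2).
\]
With Jensen's inequality, this gives $E\|\sum_{i\le K}(f_i-Ef_1)\|_h^4\le CEK^2\le C(q^2+q)$. It remains to note that $E(K-q)^4\le3q^2+q$.
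\qed

\subsection{Two classical maximal inequalities}

Let $z>0$. If $f$ is a non-negative stationary measurable process, the maximal ergodic inequality \cite[Ch.\ 10]{Kal} states that
\begin{equation}\label{wiener}
P\Big(\sup_{t>0}\frac1t\int_0^tf(s)ds>z\Big)\le\frac{Ef(0)}z.
\end{equation}
The same holds for averages of a stationary sequence. If $f$ is a centered random walk or L\'evy process with variance $s^2$ per unit time, then $f(t)/t$ is a reversed martingale. Doob's inequality then gives
\begin{equation}\label{doob}
P\Big(\sup_{t\ge t_0}\frac{|f(t)|}t>z\Big)\le\frac{s^2}{t_0z^2}.
\end{equation}

\end{document}
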